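\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lema}{Lemma}[section]
\newtheorem{teor}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
\newtheorem{coro}[lema]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{obs}[lema]{Remark}

\newcommand{\ku}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\toba}{\mathfrak B}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Rc}{\mathcal R}
\newcommand{\uf}{\mathfrak u}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\yd}[1]{{}^{#1}_{#1}\mathcal{YD}}

\begin{document}

\title[Nichols algebras and Hopf algebras over dual Radford algebras]
{Finite-dimensional Nichols algebras and Hopf algebras over all dual Radford algebras}
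\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_{n,m}$ be the dual Radford algebra of dimension $n^2m$. For all $n,m\geq 2$ we list the Yetter--Drinfeld modules over $H_{n,m}$ with finite-dimensional Nichols algebra, and we give defining relations for these algebras. Then we classify, up to isomorphism, the finite-dimensional Hopf algebras with Hopf coradical $H_{n,m}$. For this we show that a finite-dimensional Hopf algebra whose Hopf coradical is basic, with abelian group of characters, is a Drinfeld twist of a pointed Hopf algebra and a cocycle deformation of its associated graded Hopf algebra. As an application, when $n$ is prime to $6$ and $n\neq 5,7$, exactly one Hopf algebra over $H_{n,m}$ is a nontrivial lifting.
\end{abstract}

\maketitle

\section{Introduction}

Nichols algebras are the basic ingredient of the lifting method, which has led to the classification of the finite-dimensional pointed Hopf algebras with abelian group \cite{H2,An,AGI}. Andruskiewitsch and Cuadra \cite{AC} extended the method to Hopf algebras $L$ whose coradical $L_0$ is not a subalgebra. They replace $L_0$ by the subalgebra $L_{[0]}$ that it generates, the \emph{Hopf coradical}. One says that $L$ is a Hopf algebra \emph{over} $H$ if $L_{[0]}\simeq H$. The graded Hopf algebra $\gr L$ of the standard filtration is then a bosonization $R\# H$. To find all finite-dimensional Hopf algebras over $H$, one has to
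\begin{enumerate}
\item[$(a)$] find the $Z\in\yd{H}$ with $\dim\toba(Z)<\infty$;
\item[$(b)$] classify the \emph{liftings}, that is, the $L$ with $\gr L\simeq\toba(Z)\# H$;
\item[$(c)$] show that $R$ is always a Nichols algebra.
\end{enumerate}

The first test case for this program is the family of duals $H_{n,m}$ of the Radford algebras
\[
R_{n,m}=\ku\langle g,x\mid g^{nm}=1,\ x^n=1-g^n,\ gx=\omega xg\rangle,
\]
where $\omega$ is a primitive $n$-th root of unity. Garc\'ia and Jury Giraldi \cite{GJG} and Xiong \cite{X1} treated $H_{2,2}$. Xiong \cite{X2} studied $H_{2,3}$, and Xiong and Hu \cite{XH} classified the Hopf algebras over $H_{2,p}$ for primes $p>5$. For $n=2$ and arbitrary $m$, Bagio, Garc\'ia, Jury Giraldi and M\'arquez \cite{BGJM} found the \emph{simple} modules with finite-dimensional Nichols algebra. They obtained eighteen cases and gave presentations in five of them.

The algebras $H_{n,m}$ are \emph{basic}, which means that their duals are pointed. For basic $H$ with $G(H^*)$ abelian, Andruskiewitsch and Angiono \cite{AA} settled $(c)$ and reduced $(a)$ to a problem on braidings of diagonal type. They left $(b)$ open \cite[Question 3]{AA}. Xiong and Hu \cite{XH2} have recently determined when such an $H$ is generated by its coradical.

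Here we carry out the whole program for every $H_{n,m}$, and we solve $(b)$ for basic Hopf algebras in terms of the pointed classification.

\begin{main}
Let $n,m\geq2$.
\begin{enumerate}
\item[(i)] A module $Z\in\yd{H_{n,m}}$ has finite-dimensional Nichols algebra if and only if it is the direct sum of a module from Tables \ref{t1}--\ref{t3} (or zero) and of one-dimensional modules satisfying the congruences of Theorem \ref{thm:nichols}.
\item[(ii)] The finite-dimensional Hopf algebras over $H_{n,m}$ are the algebras $L(\D,\lambda)$ of Theorem \ref{thm:hopf}, which also gives their isomorphism classes.
\item[(iii)] Let $H$ be any finite-dimensional basic Hopf algebra with $G(H^*)$ abelian. Every finite-dimensional Hopf algebra $L$ over $H$ is a twist of a pointed Hopf algebra by a twist that depends only on $H$. Moreover, $L$ is a cocycle deformation of $\gr L$.
\end{enumerate}
\end{main}

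The cocycle that deforms a graded Hopf algebra into $H^*$ is used in \cite{AA,BGJM} to transport Yetter--Drinfeld modules. We regard it instead as a twist in $H\ot H\subseteq L\ot L$ and apply its inverse to $L$. The coradical then shrinks to a group algebra. Twisting along a Hopf subalgebra appears in \cite[\S2]{AS}, and Andruskiewitsch and Fantino \cite[\S4]{AF} used it to transfer classification results between semisimple coradicals.

Part (i) relies on \cite{AA}, on Heckenberger's tables, and on work of Wu, Zhang and Zhang \cite{WZZ}. They decided, by means of quadratic congruences, which diagrams can be realized over a cyclic group. We need in addition all realizations in which a marked vertex carries a generator of the character group. Nichols algebras of simple modules over infinite-dimensional Taft algebras are studied in \cite{ZLY}.

The classification in (ii) is explicit to the same extent as the pointed one. We say which relations carry a parameter, but the lower order terms of the deformed relations come from the recursion of \cite{AGI}, which we do not solve in closed form in general.

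Section \ref{sec:prelim} collects the results that we quote. Part (iii) is proved in Section \ref{sec:basic}. In Section \ref{sec:radford} we write $H_{n,m}$ as a twist and parametrize its simple modules. Section \ref{sec:nichols} contains the proof of (i) and the presentations. In Section \ref{sec:hopf} we prove (ii) and work out the case $\gcd(n,6)=1$, $n\neq5,7$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
The field $\ku$ is algebraically closed of characteristic zero. We write $\G_d$ for the group of $d$-th roots of unity, $\G_d'$ for the primitive ones, $o(q)$ for the order of $q$, and $(k)_q=1+q+\dots+q^{k-1}$. An isomorphism between two Hopf algebras containing $K$ is \emph{under $K$} if it is the identity on $K$. The deformation of $B$ by a $2$-cocycle $\tau$ is denoted by $B_\tau$.

\subsection{Twists}
A \emph{twist} for a Hopf algebra $K$ is an invertible $J\in K\ot K$ such that $(\eps\ot\id)(J)=1=(\id\ot\eps)(J)$ and
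\begin{equation}\label{eq:twist}
(J\ot1)(\Delta\ot\id)(J)=(1\ot J)(\id\ot\Delta)(J).
\end{equation}
Then $K^J$ is the algebra $K$ with the comultiplication $J\Delta(\cdot)J^{-1}$. If $K$ is finite-dimensional, twists for $K$ are the same as $2$-cocycles on $K^*$, and $(K^J)^*=(K^*)_J$.

There is a braided equivalence $\Phi:\yd{K}\to\yd{K^J}$ which is the identity on the underlying modules and whose tensor structure is the action of $J^{-1}$. It preserves Nichols algebras, and
\begin{equation}\label{eq:bos}
(\toba(Z')\#K)^J\simeq\toba(\Phi Z')\#K^J;
\end{equation}
see \cite{MO} and \cite[\S2]{AS}. Put $J_1=1$ and $J_d=(J_{d-1}\ot1)(\Delta^{(d-2)}\ot\id)(J)\in K^{\ot d}$. The action of $J_d^{-1}$ in degree $d$ is an algebra isomorphism $T(\Phi Z')\to\Phi(T(Z'))$.

\subsection{Nichols algebras of diagonal type}
Let $\Gamma$ be a finite abelian group and let $W\in\yd{\ku\Gamma}$ have dimension $\theta$. Choose a basis $(x_i)$ with $x_i$ of \emph{type} $(g_i,\chi_i)\in\Gamma\times\widehat\Gamma$, that is, of degree $g_i$ and weight $\chi_i$. Let $(\alpha_i)$ be the standard basis of $\Z^\theta$. For $\beta=\sum d_i\alpha_i$ put
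\[
g_\beta=\prod g_i^{d_i},\qquad \chi_\beta=\prod\chi_i^{d_i},\qquad Q(\beta)=\chi_\beta(g_\beta).
\]
The \emph{diagram} of $W$ has vertex labels $q_{ii}=\chi_i(g_i)$ and edge labels $\tilde q_{ij}=\chi_j(g_i)\chi_i(g_j)$; edges labelled $1$ are omitted. We write a chain as the list $(q_{11},\tilde q_{12},q_{22},\dots)$. If the labels generate $\G_\nu=\langle\zeta\rangle$, then $Q=\zeta^f$ for a quadratic form $f$ modulo $\nu$.

We use the following facts \cite{H1,H2,H3}.
\begin{itemize}
\item As a vector space, $\toba(W)$ is the tensor product of the Nichols algebras of the connected components.
\item A connected diagram with one vertex gives a finite-dimensional Nichols algebra if and only if its label is not $1$. With two or three vertices, this happens if and only if the diagram occurs in Table 1 or Table 2 of \cite{H3}, respectively. Row numbers always refer to those tables.
\item The diagrams in one row, with the same parameters, define the same $Q$ up to an automorphism of $\Z^\theta$.
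\item The dimension is $\prod o(Q(\alpha))$, where $\alpha$ runs over the positive roots. Roots and dimensions are listed in \cite{AA17}.
\end{itemize}

\begin{teor}[\cite{WZZ}]\label{thm:wzz}
If $\Gamma$ is cyclic, the diagram of $W$ is connected and $\dim\toba(W)<\infty$, then $\theta\leq3$.
\end{teor}

\subsection{Pointed Hopf algebras}
Let $P$ be a finite-dimensional pointed Hopf algebra with $G(P)=\Gamma$. Its infinitesimal braiding is the span $W(P)$ of the $x\in P$ such that, for some $g\in\Gamma$ and $\chi\neq\eps$, one has $\Delta(x)=x\ot1+g\ot x$ and $hxh^{-1}=\chi(h)x$ for all $h\in\Gamma$.

For $W$ with $\dim\toba(W)<\infty$, let $\Gc$ be the minimal set of $\Z^\theta$-homogeneous defining relations of $\toba(W)$ from \cite{An}, as used in \cite{AGI}. Write $(g_r,\chi_r)$ for the type of $r\in\Gc$, and set
\[
\Rc=\{\lambda\in\ku^{\Gc}:\ \lambda_r=0\text{ if }\chi_r\neq\eps\text{ or }g_r=1\}.
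\]

\begin{teor}[\cite{An,AGI}]\label{thm:agi}
\begin{enumerate}
\item[$(a)$] $P$ is generated by $\Gamma$ and $W(P)$, and it is a cocycle deformation of $\toba(W(P))\#\ku\Gamma$.
\item[$(b)$] For $\lambda\in\Rc$ there are recursively defined lifts $\tilde r\in T(W)\#\ku\Gamma$ of the relations $r\in\Gc$ with the following property. If $I_\lambda$ is the ideal generated by the elements $\tilde r-\lambda_r(1-g_r)$, then $\uf(\lambda)=(T(W)\#\ku\Gamma)/I_\lambda$ is a finite-dimensional pointed Hopf algebra with group $\Gamma$ and $W(\uf(\lambda))=W$.
\item[$(c)$] For any isomorphism $W\to W(P)$, the kernel of the induced map $T(W)\#\ku\Gamma\to P$ is $I_\lambda$ for a unique $\lambda\in\Rc$.
\end{enumerate}
\end{teor}

Part $(c)$ is the form in which the exhaustion in \cite[Theorem 1.1]{AGI} is proved; we recall the reason. The element $\tilde r$ depends only on the earlier parameters, and it is skew-primitive of type $(g_r,\chi_r)$ modulo the earlier relations. No $x_i$ has this type \cite[Proposition 6.2]{AKM}. Hence the image of $\tilde r$ in $P$ is $\lambda_r(1-g_r)$ for a unique allowed value of $\lambda_r$. The resulting surjection $\uf(\lambda)\to P$ is bijective by dimensions.

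\section{Hopf algebras over basic Hopf algebras}\label{sec:basic}
In this section we compare Hopf algebras over a basic Hopf algebra with pointed ones. All Hopf algebras here are finite-dimensional.

For a Hopf subalgebra $K\subseteq P$, put $P^{0}=K$ and $P^{d}=\Delta^{-1}(P\ot K+P^{d-1}\ot P)$. This filtration exhausts $P$ if and only if $K$ contains the coradical of $P$ \cite[\S\S5.2--5.3]{Mo}. In that case we write $\gr_KP$ for the associated graded Hopf algebra. For $K=P_{[0]}$ it is the standard filtration.

\begin{lema}\label{lem:filt}
Let $J$ be a twist for $K$ and $H=K^J$. Then $P\mapsto P^J$ is a bijection from the Hopf algebras containing $K$ to those containing $H$. Isomorphisms under $K$ correspond to isomorphisms under $H$. The coradical of $P$ lies in $K$ if and only if that of $P^J$ lies in $H$, and then $\gr_H(P^J)=(\gr_KP)^J$.
\end{lema}

\begin{proof}
The inverse is given by the twist $J^{-1}$ for $H$, and a map which is the identity on $K$ fixes $J$. By induction, each $P^d$ is a $K$-subbimodule of $P$. So $P\ot K+P^{d-1}\ot P$ is stable under conjugation by $J^{\pm1}$. Again by induction, the filtrations of $P$ and of $P^J$ consist of the same subspaces. The remaining claims follow.
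\end{proof}

Let $H$ be basic with $G(H^*)$ abelian. By Theorem \ref{thm:agi}$(a)$, $H^*$ is a cocycle deformation of the bosonization of a Nichols algebra by $G(H^*)$. Passing to duals, we get
\[
H=K^J,\qquad K=\toba(V)\#\ku\Gamma,\qquad \Gamma=\widehat{G(H^*)},
\]
for some $V\in\yd{\ku\Gamma}$ and some twist $J$ for $K$.

\begin{teor}\label{thm:basic}
Assume that $H$ is generated by its coradical.
\begin{enumerate}
\item[$(a)$] The map $P\mapsto P^J$ is a bijection from the pointed Hopf algebras $P\supseteq K$ with $G(P)=\Gamma$, up to isomorphism under $K$, to the Hopf algebras $L$ with $L_{[0]}=H$, up to isomorphism under $H$.
\item[$(b)$] Every such $L$ is a cocycle deformation of $\gr L$.
\end{enumerate}
\end{teor}

\begin{proof}
$(a)$ For $L\supseteq H$, one has $L_{[0]}=H$ if and only if $L_0\subseteq H$. For $P\supseteq K$, one has $P_0\subseteq K$ if and only if $P_0=\ku\Gamma$. Now apply Lemma \ref{lem:filt}.

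$(b)$ Write $L=P^J$. By Theorem \ref{thm:agi}$(a)$ we may assume that $P=B_\tau$ with $B=\toba(W)\#\ku\Gamma$. In particular $P=B$ as coalgebras.

\smallskip\noindent
\emph{Step 1. The subspace $K$ of $B$ equals $B^0=\toba(V')\#\ku\Gamma$ for a subobject $V'\subseteq W$.}

The first term of the coradical filtration of $K$ is $\ku\Gamma\oplus Y$, where $Y=K\cap(W\#\ku\Gamma)$ is spanned by skew-primitive elements. Let $v\in Y$ be skew-primitive and $h\in\Gamma$. Modulo $\ku\Gamma$, the products $h\cdot_\tau v$ and $v\cdot_\tau h$ are nonzero multiples of $hv$ and $vh$. So $Y$ is a Hopf subbimodule of $W\#\ku\Gamma$, that is, $Y=V'\#\ku\Gamma$. The Hopf subalgebras $K$ and $(B^0)_\tau$ of $P$ are both generated by $\ku\Gamma\oplus Y$, by Theorem \ref{thm:agi}$(a)$. Hence they coincide.

\smallskip\noindent
\emph{Step 2. Let $C=\gr_KP$. Then $P=C_{\tau'}$ for a cocycle $\tau'$ that is trivial on $K\ot K$.}

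Choose $W=V'\oplus W'$ and grade $B$ by putting $B^0$ in degree $0$ and $W'$ in degree $1$. By \cite[Proposition 8.6]{HS}, $B$ is the bosonization of a Nichols algebra by $B^0$, compatibly with this grading. So the component $\Delta_{d-1,1}$ is injective on $B(d)$ for $d\geq1$, and therefore $P^d=\bigoplus_{e\leq d}B(e)$.

Let $\pi:B\to B^0$ be the projection and $\bar\tau=\tau\circ(\pi\ot\pi)$. For homogeneous $a,b$, the top degree part of $a\cdot_\tau b$ is $a\cdot_{\bar\tau}b$. Thus $C=B_{\bar\tau}$, and we take $\tau'=\tau*\bar\tau^{-1}$.

\smallskip\noindent
\emph{Step 3. There is a $(P^J,C^J)$-biGalois object.}

Let $E$ be the space $C$ with the product $\tau'(a_{(1)},b_{(1)})a_{(2)}b_{(2)}$. It is a $(P,C)$-biGalois object whose coactions $\rho_l$ and $\rho_r$ are both given by $\Delta$ \cite{S}. By Step 2, the algebra $K$ is a subalgebra of each of $P$, $E$ and $C$. So we may define algebra maps
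\[
\rho_l^J=J\rho_l(\cdot)J^{-1}:E\to P\ot E,\qquad \rho_r^J=J\rho_r(\cdot)J^{-1}:E\to E\ot C.
\]
Both $\rho_l$ and $\rho_r$ restrict to $\Delta$ on $K$. Hence \eqref{eq:twist} shows that $\rho^J_l$ and $\rho^J_r$ make $E$ a $(P^J,C^J)$-bicomodule algebra.

Since $K^J$ is a Hopf algebra, $(K\ot1)J\Delta(K)=K\ot K$, and this space contains $1\ot1$. Therefore
\[
(E\ot1)J\rho_r(E)=(E\ot1)(K\ot1)J\Delta(K)\rho_r(E)\supseteq(E\ot1)\rho_r(E)=E\ot C.
\]
So the Galois map $E\ot E\to E\ot C$ of $\rho_r^J$ is surjective, and it is bijective by dimensions. The same argument applies to $\rho_l^J$, using $\Delta(K)J^{-1}(1\ot K)=K\ot K$.

Finite-dimensional Galois objects are cleft, so $L=P^J$ is a cocycle deformation of $C^J$ \cite{S}. Finally, $C^J=\gr L$ by Lemma \ref{lem:filt}.
\end{proof}

\begin{obs}
By Theorems \ref{thm:agi} and \ref{thm:basic}, the Hopf algebras over $H$ are the $\uf(\lambda)^J$, where $W\supseteq V$ and $\lambda$ is such that the relations of $\toba(V)$ hold undeformed in $\uf(\lambda)$. This answers \cite[Question 3]{AA} for abelian groups.
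\end{obs}

\section{Dual Radford algebras and their simple modules}\label{sec:radford}
From now on $n,m\geq2$ and $N=nm$. We fix $\xi\in\G_N'$ and put $\omega=\xi^m$ and $H=H_{n,m}$.

\subsection{The twist}
By \cite[\S3.2]{BGJM}, $H$ is generated by its coradical. It has generators $A,X$ and relations $A^N=1$, $X^n=0$, $AX=\xi XA$. With $U=A^m$, its comultiplication is
\[
\Delta(X)=X\ot1+U\ot X,\qquad \Delta(A)=\big(1\ot1+(1-\xi^n)F\big)(A\ot A),
\]
where
\[
F=\sum_{k=1}^{n-1}\frac{X^{n-k}U^k\ot X^k}{(n-k)_\omega!\,(k)_\omega!}.
\]

Let $K$ be the same algebra, with the same $\Delta(X)$ and with $A$ group-like. Then $K=\toba(\ku X)\#\ku\Gamma$, where $\Gamma=\langle A\rangle$ and $X$ has type $(U,\chi)$ with $\chi(A)=\xi$. Note that $\chi$ generates $\widehat\Gamma$. The dual of $K$ is a generalized Taft algebra. The cocycle that deforms it into $R_{n,m}$, see \cite{GM} and \cite[\S3.1]{BGJM}, is the twist
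\[
J=1\ot1+F,\qquad J^{-1}=1\ot1-F.
\]
Thus $H=K^J$. The formulas above reflect that $F^2=0$, that $F$ commutes with $\Delta(X)$, and that $(A\ot A)F=\xi^nF(A\ot A)$.

\begin{lema}\label{lem:aut}
Every Hopf algebra automorphism of $H$ is the conjugation by a power of the group-like element $U$.
\end{lema}

\begin{proof}
Conjugation by $U$ has order $n$, so it suffices to show that $H^*=R_{n,m}$ has at most $n$ automorphisms. The element $g$ is the only group-like $h$ with a nontrivial $(1,h)$-primitive element. So an automorphism fixes $g$ and maps $x$ to $cx+c'(1-g)$. The relation $gx=\omega xg$ gives $c'=0$. The relation $x^n=1-g^n\neq0$ gives $c^n=1$.
\end{proof}

\subsection{Simple modules}
A \emph{datum} is a finite family $\D=((u_k,a_k))_{1\leq k\leq t}$ in $\G_N\times\Z/N$, taken up to reordering. Define $b_k\in\Z/N$ by $\xi^{b_k}=u_k\omega^{-a_k}$, let $y_k$ have type $(A^{b_k},\chi^{a_k})$, and put
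\[
W_\D=\ku X\oplus\ku y_1\oplus\dots\oplus\ku y_t\in\yd{\ku\Gamma}.
\]
Every finite-dimensional object of $\yd{\ku\Gamma}$ containing $\ku X$ has this form for a unique $\D$. We give $X$ the index $0$. The diagram of $W_\D$ is
\begin{equation}\label{eq:diag}
q_{00}=\omega,\qquad \tilde q_{0k}=u_k,\qquad q_{kk}=u_k^{a_k}\omega^{-a_k^2},\qquad \tilde q_{kl}=u_k^{a_l}u_l^{a_k}\omega^{-2a_ka_l}.
\end{equation}

By \cite[\S2]{AA} and \cite[Proposition 8.6]{HS},
\[
\toba(W_\D)\#\ku\Gamma=\toba(Z_\D')\#K,\qquad Z'_\D=\bigoplus_k(\ad K)(y_k)\in\yd K.
\]
The summand $(\ad K)(y_k)$ is simple and depends only on $(u_k,a_k)$. Every simple object of $\yd K$ arises from exactly one pair $(u,a)$.

Let $\M_{u,a}\in\yd H$ be the image under $\Phi$ of the simple object attached to $(u,a)$. It has the basis $X^s\cdot y$, $0\leq s<\ell$, where $\ell\geq1$ is minimal with $(\ell)_\omega(1-\omega^{\ell-1}u)=0$. In particular, it is one-dimensional if and only if $u=1$. Put $Z_\D=\bigoplus_k\M_{u_k,a_k}$. By \eqref{eq:bos},
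\begin{equation}\label{eq:key}
\toba(Z_\D)\#H\simeq(\toba(W_\D)\#\ku\Gamma)^J,\qquad \dim\toba(Z_\D)=\tfrac1n\dim\toba(W_\D).
\end{equation}
We call $\D$ \emph{admissible} if this dimension is finite.

\begin{obs}\label{rmk:dict}
The module $\mathcal V_{i,j}$ of \cite{BGJM} is determined by the eigenvalues $\xi^i$ of $A$ and $\xi^j$ of $g\in H^*$ on $\ker X$. The twist does not change the action of $g$, since $g(X)=0$. Hence $\M_{u,a}\simeq\mathcal V_{a+\ell-1,\,b+(\ell-1)m}$. The diagram that \cite{BGJM} attaches to $\mathcal V_{i,j}$ is the one of the pair $(\xi^{-j}\omega^{-i},-i)$, which corresponds to the dual module.
\end{obs}

\section{The finite-dimensional Nichols algebras over $H_{n,m}$}\label{sec:nichols}
In this section we find all admissible data. We first treat those with connected diagram, which have $t\leq2$ by Theorem \ref{thm:wzz}.

\subsection{Simple modules}
For $t=1$ the diagram is $(\omega,u,p)$ with $p=u^a\omega^{-a^2}$.

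\begin{prop}\label{prop:simple}
Let $u\neq1$. Then $\dim\toba(\M_{u,a})<\infty$ if and only if one of the following holds.
\begin{enumerate}
\item[$(a)$] The triple $(n,u,a)$ satisfies the conditions in one line of Table \ref{t1}.
\item[$(b)$] For some entry $(w,e,c)$ of Table \ref{t2} there is $\zeta\in\G'_\nu$ with $\omega=\zeta^w$ and $u=\zeta^e$, and $a$ lies in one of the listed classes.
\end{enumerate}
\end{prop}

\begin{table}[ht]
\caption{Simple modules, infinite families. Here $u\neq1$ and congruences are modulo $n$.}\label{t1}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
Line&Row&$n$&$u$&Label $p$&Condition on $a$&$\dim\toba(\M_{u,a})$\\ \hline
1&2&any&$\omega^{-1}$&$\omega$&$a^2+a+1\equiv0$&$n^2$\\
2&4&any&$\omega^{-2}$&$\omega^2$&$a^2+2a+2\equiv0$&$n^3/\gcd(n,2)^2$\\
3&4&any&$\omega^{-1}$&$p^2=\omega$&$2a^2+2a+1\equiv0$&$n^3$\\
4&11&any&$\omega^{-3}$&$\omega^3$&$a^2+3a+3\equiv0$&$n^5/\gcd(n,3)^3$\\
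5&11&any&$\omega^{-1}$&$p^3=\omega$&$3a^2+3a+1\equiv0$&$n^5$\\
6&3&even&$\omega^{-1}$&$-1$&$a^2+a\equiv n/2$&$4$\\
7&5&even&$\omega^{-2}$&$-1$&$a^2+2a\equiv n/2$&$4\,o(-\omega)$\\
8&6&$3\mid n$, $n>3$&$\omega^{-1}$&$p\in\G_3'$&$a^2+a\equiv\pm n/3$&$9\,o(p\omega^{-1})$\\
9&3&$2$&any&$u^{-1}$&$(-u)^a=u^{-1}$&$2\,o(u)$\\
10&3&$2$&any&$-1$&$(-u)^a=-1$&$2\,o(u)$\\
11&5&$2$&any&$p^2=u^{-1}$&$u^{2a+1}=1$&$4\,o(u)^2$\\
12&6&$3$&$u^3\neq1$&$u^{-1}$&$u^{a+1}=\omega^{a^2}$&$3\,o(u)\,o(\omega u)$\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Simple modules, sporadic cases. Each triple $(w,e,c)$ is followed by the classes of $a$ modulo $\nu$; a star means modulo $15$.}\label{t2}
\renewcommand{\arraystretch}{1.2}
\small
\begin{tabular}{|c|c|p{10.2cm}|c|}\hline
Row&$\nu$&$(w,e,c)$: $a$&$n\dim\toba(\M_{u,a})$\\ \hline
7&6&(2,5,3): 1, 3;\quad (3,5,2): 1, 4&$36$\\ \hline
8&12&(4,9,8): 4, 8;\quad (8,1,6): 2, 6;\quad (6,1,8): 8;\newline (9,1,6): 3, 6;\quad (6,1,9): 3&$144$\\ \hline
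9&12&(8,1,8): 4;\quad (8,3,6): 6;\quad (6,3,8): none;\newline (5,9,6): 3, 6;\quad (6,9,5): none&$432$\\ \hline
10&18&(11,14,6): 4, 12;\quad (6,14,11): none;\quad (6,16,9): none;\newline (9,16,6): 6;\quad (13,2,9): 5, 9;\quad (9,2,13): 11&$2^43^6$\\ \hline
12&8&(2,1,7): 1;\quad (7,1,2): 1, 6;\quad (2,3,4): 4;\newline (4,3,2): 6;\quad (1,5,4): 1, 4;\quad (4,5,1): 1&$2^{12}$\\ \hline
13&24&(6,11,8): 16;\quad (8,11,6): 10, 18;\quad (6,1,23): 5;\newline (23,1,6): 2, 5, 18, 21;\quad (8,5,12): 4, 12;\quad (12,5,8): 16;\newline (1,19,12): 4, 7, 12, 15;\quad (12,19,1): 7&$2^{12}3^4$\\ \hline
14&10&(2,4,5): none;\quad (5,4,2): 8;\quad (1,6,5): 1, 5;\quad (5,6,1): 1&$2^65^4$\\ \hline
15&20&(1,17,10): 2, 7, 10, 15;\quad (10,17,1): 3;\newline (8,3,10): 6, 10;\quad (10,3,8): 16&$2^85^4$\\ \hline
16&30&(17,9,10): $2^*$, $5^*$, $7^*$, $10^*$;\quad (10,9,17): 13, 23;\newline (6,23,7): 11, 17;\quad (7,23,6): $3^*$, $6^*$, $8^*$, $11^*$;\newline (10,11,15): 5, 15;\quad (15,11,10): $5^*$;\newline (6,19,15): 9, 15;\quad (15,19,6): $9^*$&$2^43^45^4$\\ \hline
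17&14&(9,1,7), (7,1,9), (3,13,7), (7,13,3): none&--\\ \hline
\end{tabular}
\end{table}

\begin{proof}
By \eqref{eq:key}, we must go through the connected diagrams of \cite[Table 1]{H3}, choose which vertex is $0$, and solve $p=u^a\omega^{-a^2}$ for $a$.

Up to a change of parameter, rows 2--6 and 11 consist of the diagrams
\begin{gather*}
(q,q^{-1},q),\quad (q,q^{-1},-1),\quad(-1,q,-1),\quad(q,q^{-2},q^2),\\
(q,q^{-2},-1),\quad(z,q^{-1},q)\ \text{with }z\in\G_3',\quad(q,q^{-3},q^3).
\end{gather*}
Two of them are symmetric, so there are twelve choices. The columns $n$, $u$ and $p$ of Table \ref{t1} record these choices, and the condition on $a$ is the equation for $p$.

The solutions never give a value of $q$ excluded in \cite{H3}. Indeed, $n$ is odd in lines 3--5, line 6 has no solution for $n=2$, line 7 has none for $n=4$, and lines 9--11 have none for $u=-1$. The other restrictions are imposed in the table.

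In the remaining rows, write each diagram as $(\zeta^w,\zeta^e,\zeta^c)$ with $\zeta\in\G'_\nu$. Table \ref{t2} lists all the triples, in both orientations, up to a change of $\zeta$. The equation becomes
\[
wa^2-ea+c\equiv0\pmod\nu,
\]
and the table gives all its solutions. For instance, $(11,14,6)$ leads to $a\equiv0$ modulo $2$ and $2(a-3)(a-4)\equiv0$ modulo $9$, so $a\equiv4$ or $12$ modulo $18$. Whenever there is a solution one has $\gcd(w,e,\nu)=1$, so that $\nu$ divides $N$. The dimensions follow from \eqref{eq:key}.
\end{proof}

For $n=2$, only lines 9--11 of Table \ref{t1} and the fifteen solvable triples with $w=\nu/2$ remain. With $a=-i$ as in Remark \ref{rmk:dict}, these are the eighteen cases of \cite{BGJM}.

\subsection{Sums of two simple modules}
Call a diagram \emph{split} if $Q$ is trivial on the kernel of a nonzero homomorphism $\Z^\theta\to\Z$. This property passes to subdiagrams and does not depend on the basis of $\Z^\theta$. The diagram of $W_\D$ is split, since $\chi_\beta=\eps$ on the kernel of $\alpha_0\mapsto1$, $\alpha_k\mapsto a_k$.

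The families in the next lemma are also studied in \cite[\S2]{WZZ}. We include a short proof.

\begin{lema}\label{lem:rank3}
A split connected diagram with three vertices and finite-dimensional Nichols algebra lies in one of the rows 8--11 or 15 of \cite[Table 2]{H3}.
\end{lema}

\begin{proof}
For a split diagram, $f$ is a product of two linear forms modulo $\nu$. This gives two obstructions.
\begin{enumerate}
\item[(O1)] The labels of an edge and of its two ends cannot all have order congruent to $2$ modulo $4$, because $x^2+xy+y^2$ is irreducible modulo $2$.
\item[(O2)] For a chain with exponents $(c_1,e_1,c_2,e_2,c_3)$, the half-discriminant $\delta=4c_1c_2c_3-c_1e_2^2-c_3e_1^2$ vanishes modulo $\nu$.
\end{enumerate}
It is enough to exclude one diagram in each of the other rows.

Take the first diagram in each of the rows 1--7. In rows 1, 2 and 3, with $\zeta=q$, we get $\delta=2$, $4$ and $2$. In rows 4--7 write $-1=\zeta^h$ and $q=\zeta^c$, where $(\nu,c)=(o(q),1)$ if $o(q)$ is even and $(\nu,c)=(2\,o(q),2)$ otherwise. Then $\delta$ is congruent to
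\[
hc^2-c^3,\qquad -4c^3,\qquad -2c^3,\qquad hc^2-3c^3,
\]
respectively. Under the restrictions on $q$ in \cite{H3}, we have $\delta\equiv0$ only in row 1 with $o(q)=2$, row 2 with $o(q)=4$, and row 7 with $o(q)=6$. These three diagrams violate (O1).

Obstruction (O1) also excludes the first diagram of rows 12, 14 and 17, the second diagram of row 16, and the first diagram of row 13 for a parameter of order $6$. Row 13 with a parameter of order $3$ has exponents $(2,-2,2,-4,3)$, so $\delta=4$ with $\nu=6$. Row 18 has exponents $(1,-1,1,-1,-3)$, so $\delta=-10$ with $\nu=9$. Both violate (O2).
\end{proof}

\begin{prop}\label{prop:two}
A datum with $t=2$ is admissible and has connected diagram if and only if, up to reordering, it appears in Table \ref{t3}.
\end{prop}

\begin{table}[ht]
\caption{Sums $Z=\M_{u_1,a_1}\oplus\M_{u_2,a_2}$. Here $u_1\neq1$ and $\kappa=o(u_1)\,o(u_2)\,o(u_1u_2)$.}\label{t3}
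\renewcommand{\arraystretch}{1.25}
\small
\begin{tabular}{|c|c|c|l|c|}\hline
Line&$n$&$u_1,u_2$&Conditions on $a_1,a_2$&$\dim\toba(Z)$\\ \hline
1&2&any&$(-u_k)^{a_k}=-1$ for $k=1,2$;\ \ $u_1^{a_2+1}u_2^{a_1+1}=1$&$8\kappa$\\
2&2&$u_2\neq1$&$(-u_k)^{a_k}=u_k^{-1}$ for $k=1,2$;\ \ $u_1^{a_2}u_2^{a_1}=1$&$8\kappa$\\
3&2&$u_2=1$&$(-u_1)^{a_1}=u_1^{-1}$;\ \ $a_2$ odd;\ \ $u_1^{a_2}=u_1$&$8\kappa$\\
4&even&$u_1=\omega^{-1}$, $u_2=1$&$a_1^2+a_1\equiv\frac n2$,\ $a_2(a_2+2a_1+1)\equiv0$,\ $a_2\not\equiv0$ (mod $n$)&$16n$\\
5&even&$u_1=u_2=\omega^{-1}$&$a_1^2+a_1\equiv\frac n2$,\ \ $a_2\equiv a_1$ (mod $n$)&$16n$\\
6&2&$u_1=u_2\in\G_3'$&$(a_1,a_2)\equiv(3,3),(2,2)$ (mod $6$)&$2^63^4$\\
7&2&$u_1\in\G_3'$, $u_2=1$&$(a_1,a_2)\equiv(3,1),(1,1),(2,5),(4,5)$ (mod $6$)&$2^63^4$\\
8&6&$u_1=u_2=\omega^{-2}$&$(a_1,a_2)\equiv(1,1),(3,3)$ (mod $6$)&$2^63^3$\\ \hline
\end{tabular}
\end{table}

\begin{proof}
By Lemma \ref{lem:rank3}, we must solve \eqref{eq:diag} for the diagrams in rows 8--11 and 15, with every choice of the vertex $0$.

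Let $qq'q''=1$ with $q,q'\neq1$. Rows 8--11, together with the diagram $A_3$ at $q=-1$, consist of
\begin{itemize}
\item the diagram $\mathsf T$ with three vertices $-1$ and edge labels $q,q',q''$;
\item the chain $\mathsf C=(q,q^{-1},-1,q'^{-1},q')$;
\item the chain $\mathsf C'=(-1,q^{-1},q,q^{-1},-1)$, for which we put $q'=q^{-1}$.
\end{itemize}
For all roots of unity $q,q'$, these have Nichols algebras of dimension $16\,o(q)\,o(q')\,o(q'')$.

Lines 1, 2 and 3 are the equations \eqref{eq:diag} when $0$ is a vertex of $\mathsf T$, the middle of $\mathsf C$, and an end of $\mathsf C'$, respectively.

Suppose that $0$ is an end of $\mathsf C$ or the middle of $\mathsf C'$. Then $u_1=\omega^{-1}$ and $q_{11}=-1$. So $a_1^2+a_1\equiv n/2$, and hence $(2a_1+1)^2\equiv1$ modulo $n$.
\begin{itemize}
\item In the first case, the conditions $\tilde q_{12}q_{22}=1\neq\tilde q_{12}$ give line 4. There $a_2^2$ is an idempotent modulo $n$, so $o(q')\,o(q'')=n$.
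\item In the second case, $\tilde q_{12}=1$ reads $a_2(2a_1+1)\equiv-a_1$. This is equivalent to $a_2\equiv a_1$, which is line 5.
\end{itemize}

Row 15 has dimension $2^73^4$. For $z\in\G_3'$, it consists of the chains
\[
(-1,z,-1,z,-1),\qquad(-1,z^{-1},-z^{-1},z^{-1},-1),\qquad(-1,z^{-1},z,z,-1)
\]
and of the triangle with vertices $z,z,-1$ and edges $z^{-1}$. The vertex $0$ cannot have label $z$, since \eqref{eq:diag} would then put all labels in $\G_3$. For $n=2$ we have $q_{kk}=(-u_k)^{a_k}$ and $\tilde q_{12}=u_1^{a_2}u_2^{a_1}$. The middle of the first chain and the vertex $-1$ of the triangle give line 6. The ends of the three chains give line 7, in the order listed.

The middle of the second chain gives $n=6$ and $u_k=\omega^{4}$. The equations are $a_k^2-4a_k+3\equiv0$ and $4a_1+4a_2-2a_1a_2\equiv0$ modulo $6$. Their solutions form line 8.
\end{proof}

\subsection{The general case}
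It remains to describe the components of the diagram that do not contain $0$. Their vertices have $u_k=1$.

\begin{lema}\label{lem:square}
Let $\D$ be admissible and let $k,l$ be adjacent vertices with $u_k=u_l=1$. Then they span the diagram $(q,q^{-1},q)$ with $q\in\G'_3$.
\end{lema}

\begin{proof}
We have $Q(x\alpha_k+y\alpha_l)=\omega^{-(a_kx+a_ly)^2}$. After extracting $\gcd(a_k,a_l)$, we see that the form $f$ of this subdiagram is a unit times the square of a linear form modulo $\nu$. So $e^2\equiv4wc$ modulo $\nu$ for every diagram $(\zeta^w,\zeta^e,\zeta^c)$ in the same row with the same parameters.

This congruence fails for the first triple in each row of Table \ref{t2}. For the first diagram of rows 2, 3, 6 and 11 it forces $q^3=1$, and for that of rows 4 and 5 it forces $q^4=1$. The restrictions on $q$ leave only row 2 with $o(q)=3$ and row 4 with $o(q)=4$. In the latter, $c=2$ is not a unit times a square modulo $4$.
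\end{proof}

\begin{teor}\label{thm:nichols}
Let $Z\in\yd{H_{n,m}}$. Then $\dim\toba(Z)<\infty$ if and only if
\[
Z\simeq Z_0\oplus\bigoplus_{s\in S}\M_{1,c_s},
\]
where $S$ is finite and the following hold.
\begin{enumerate}
\item[(i)] $Z_0$ is zero, or a simple module from Table \ref{t1} or \ref{t2}, or a module from Table \ref{t3}.
\item[(ii)] For all $s\in S$ one has $n\nmid c_s^2$, and $u^{c_s}=\omega^{2ac_s}$ for every summand $\M_{u,a}$ of $Z_0$.
\item[(iii)] For all $s\neq s'$ one has $n\mid2c_sc_{s'}$, except for at most one pair $\{s,s'\}$, which satisfies $\omega^{c_s^2}=\omega^{c_{s'}^2}=\omega^{-2c_sc_{s'}}\in\G_3'$.
\end{enumerate}
In this case $\dim\toba(Z)=\dim\toba(Z_0)\prod_so(\omega^{c_s^2})$, multiplied by $3$ if there is an exceptional pair.
\end{teor}

\begin{proof}
Assume that $\dim\toba(Z)<\infty$. By \cite[Theorem 1.2]{AA}, $Z$ is semisimple, so $Z=Z_\D$ with $\D$ admissible. Let $Z_0$ be the sum of the summands whose vertices lie in the component of $0$. Theorem \ref{thm:wzz} and Propositions \ref{prop:simple} and \ref{prop:two} give (i).

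The other summands have $u=1$. By \eqref{eq:diag}, condition (ii) says that their labels are not $1$ and that they are not joined to the component of $0$.

By Lemma \ref{lem:square}, any other component with more than one vertex has all its labels in $\G'_3$. Every diagram allowed by Lemma \ref{lem:rank3} has a vertex $-1$, so such a component has exactly two vertices. They form an exceptional pair. If $\omega^{c^2}$ and $\omega^{c'^2}$ both have order $3$, then $c^2$, $c'^2$ and $2cc'$ all have $3$-adic valuation $v_3(n)-1$, so $n\nmid2cc'$. Hence two exceptional pairs would be joined, and (iii) follows.

Conversely, under (i)--(iii) every component has a finite-dimensional Nichols algebra. The dimension is the product over the components, divided by $n$.
\end{proof}

\subsection{Presentations}
Let $\D$ be admissible and let $\Gc$ be the set of defining relations of $\toba(W_\D)$. We identify $Z'_\D$ and $Z_\D$ as modules. Consider the algebra map
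\[
\psi:T(W_\D)\#\ku\Gamma\to T(Z'_\D)\#K
\]
that fixes $A$, $X$ and the $y_k$. Let $r\in\Gc$ have total degree $d$ in the $y_k$. Moving $X$ to the right by the rule $Xv=X\cdot v+(U\cdot v)X$, we obtain
\[
\psi(r)=\sum_{s=0}^{n-1}r_sX^s,\qquad r_s\in Z_\D^{\ot d}.
\]

\begin{prop}\label{prop:pres}
The algebra $\toba(Z_\D)$ is the quotient of $T(Z_\D)$ by the relations
\[
J_d\cdot(X^e\cdot r_s)=0,\qquad r\in\Gc\text{ with }d\geq2,\quad 0\leq e,s<n.
\]
Here $X$ acts on $Z_\D^{\ot d}$ through the comultiplication of $K$.
\end{prop}

\begin{proof}
Let $\mathcal J$ be the defining ideal of $\toba(Z'_\D)$. The map $\psi$ is onto. Its composition with the projection to $\toba(Z'_\D)\#K=\toba(W_\D)\#\ku\Gamma$ is the canonical map. So the elements $\psi(r)$ generate the ideal $\mathcal J\#K$. In particular $r_s\in\mathcal J$, and $r_s=0$ when $d\leq1$.

The $r_s$ are eigenvectors of $A$. Hence the ideal $\mathcal J'\subseteq\mathcal J$ generated by the $X^e\cdot r_s$ is $K$-stable. Then $\mathcal J'\#K$ is an ideal that contains all the $\psi(r)$, and so $\mathcal J'=\mathcal J$. Now apply $\Phi$ and the isomorphism $\Phi(T(Z'_\D))\simeq T(Z_\D)$ given by the $J_d$.
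\end{proof}

This presentation need not be minimal. It covers in particular the thirteen cases left without a presentation in \cite{BGJM}. As a check, take line 10 of Table \ref{t1}, where $J=1\ot1+XU\ot X$, and put $y'=X\cdot y$. The relation $r=y^2$ yields
\[
y^2+(-1)^ay'^2=0,\qquad y'y+(-1)^ayy'=0.
\]
After rescaling $y'$, these are the quadratic relations in the first presentation of \cite[\S5.3]{BGJM}.

\section{The finite-dimensional Hopf algebras over $H_{n,m}$}\label{sec:hopf}
In this section we combine Theorems \ref{thm:basic} and \ref{thm:nichols}.

\subsection{The classification}
Fix an ordering of each admissible datum $\D$. Call a relation $r\in\Gc$ of degree $\sum_{k\geq0}d_k\alpha_k$ \emph{deformable} if
\begin{equation}\label{eq:def}
d_0+\sum_{k\geq1}a_kd_k\equiv0\pmod N\qquad\text{and}\qquad \omega^{2d_0}\prod_{k\geq1}u_k^{d_k}\neq1.
\end{equation}
Let $\Rc_\D$ be the space of $\lambda\in\ku^{\Gc}$ supported on the deformable relations.

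\begin{lema}\label{lem:param}
The space $\Rc_\D$ is the parameter space $\Rc$ of $W_\D$. Powers of Cartan root vectors are never deformable. For every $\lambda\in\Rc_\D$, the elements $A$ and $X$ generate a copy of $K$ in $\uf(\lambda)$.
\end{lema}

\begin{proof}
The first condition in \eqref{eq:def} says that $\chi_r=\eps$. The expression in the second one is $\chi(g_r)\chi_r(U)$. Since $\chi$ is faithful, the two conditions together say that $\chi_r=\eps$ and $g_r\neq1$.

At a Cartan vertex $i$, all the $\tilde q_{ij}$ are powers of $q_{ii}$. So $o(q_{ii})\alpha_i$ lies in the radical of the symmetric bicharacter associated with $Q$. By reflections, the same holds for $o(Q(\alpha))\alpha$ when $\alpha$ is a Cartan root. Pairing with $\alpha_0$ shows that the second condition fails.

Finally, $X^n$ is primitive in $\uf(\lambda)$ because $U^n=1$, and so it vanishes. The resulting map $K\to\uf(\lambda)$ is injective on the first term of the coradical filtration, hence injective.
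\end{proof}

We can therefore define $L(\D,\lambda)=\uf(\lambda)^J$. This is the algebra $\uf(\lambda)$, generated by $A,X,y_1,\dots,y_t$. The elements $A$ and $X$ have the same coproducts as in $H_{n,m}$, and
\[
\Delta(y_k)=(1\ot1+F)\,(y_k\ot1+A^{b_k}\ot y_k)\,(1\ot1-F).
\]
Let $\mathbf G_\D$ be the group of automorphisms of $W_\D\in\yd{\ku\Gamma}$ that fix $X$. By Theorem \ref{thm:agi}$(c)$, it acts on $\Rc_\D$ by the rule $s(I_\lambda)=I_{s\cdot\lambda}$.

\begin{teor}\label{thm:hopf}
Let $n,m\geq2$. The admissible data are those given by Theorem \ref{thm:nichols}.
\begin{enumerate}
\item[$(a)$] For $\D$ admissible and $\lambda\in\Rc_\D$, the Hopf algebra $L(\D,\lambda)$ has Hopf coradical $H_{n,m}$. It is a lifting and a cocycle deformation of $\toba(Z_\D)\#H_{n,m}$. Its dimension is $n^2m\dim\toba(Z_\D)$.
\item[$(b)$] Every finite-dimensional Hopf algebra over $H_{n,m}$ is isomorphic to some $L(\D,\lambda)$.
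\item[$(c)$] $L(\D,\lambda)\simeq L(\D',\lambda')$ if and only if $\D=\D'$ and $\lambda'\in\mathbf G_\D\cdot\lambda$.
\end{enumerate}
\end{teor}

\begin{proof}
$(a)$ Put $P=\uf(\lambda)$ and $L=P^J$. By Theorem \ref{thm:basic}, $L_{[0]}=H$ and $L$ is a cocycle deformation of $\gr L$. By \cite[Theorem 1.3]{AA}, $\gr L\simeq\toba(Z_{\D'})\#H$ for some admissible $\D'$. Then Lemma \ref{lem:filt} and \eqref{eq:key} give $\gr_KP\simeq\toba(W_{\D'})\#\ku\Gamma$.

Since $W_\D\cap K=\ku X$, the classes of $X,y_1,\dots,y_t$ in $\gr_KP$ are linearly independent skew-primitive elements. They have the same types as in $W_\D$. So $W_\D$ embeds in $W_{\D'}$. The two Nichols algebras have the same finite dimension, so $\D=\D'$.

$(b)$ By Theorem \ref{thm:basic}, the given Hopf algebra is $P^J$ with $P\supseteq K$ pointed and $G(P)=\Gamma$. As $X\in W(P)$, there are an admissible $\D$ and an isomorphism $W_\D\to W(P)$ fixing $X$. By Theorem \ref{thm:agi}$(c)$ and Lemma \ref{lem:param}, $P\simeq\uf(\lambda)$ under $K$ for some $\lambda\in\Rc_\D$.

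$(c)$ Let $\phi:L(\D,\lambda)\to L(\D',\lambda')$ be an isomorphism. It preserves the Hopf coradical, so it restricts to an automorphism of $H$. Conjugation by $U$ is a Hopf algebra automorphism of $L(\D',\lambda')$. By Lemma \ref{lem:aut}, we may therefore assume that $\phi$ is the identity on $H$.

By Lemma \ref{lem:filt}, $\phi$ is then an isomorphism $\uf(\lambda)\to\uf(\lambda')$ under $K$. It restricts to an isomorphism $s:W_\D\to W_{\D'}$ fixing $X$. Hence $\D=\D'$, $s\in\mathbf G_\D$ and $s(I_\lambda)=I_{\lambda'}$. Conversely, any such $s$ induces an isomorphism under $K$, and so an isomorphism of the twisted Hopf algebras.
\end{proof}

\subsection{The case of $n$ prime to $6$}
We end with a range in which the answer involves no recursion.

\begin{coro}
Let $\gcd(n,6)=1$ and $n\neq1,5,7$, and let $m\geq2$. Up to isomorphism, the finite-dimensional Hopf algebras over $H_{n,m}$ are the following.
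\begin{enumerate}
\item[$(a)$] $\toba(\M_{u,a})\#H_{n,m}$, with $(u,a)$ in lines 1--5 of Table \ref{t1}.
\item[$(b)$] $\toba\big(\bigoplus_{s\in S}\M_{1,c_s}\big)\#H_{n,m}$, where $S$ is finite, $n\nmid c_s^2$, and $n\mid c_sc_{s'}$ for $s\neq s'$.
\item[$(c)$] One Hopf algebra of dimension $n^3m$. It is generated by $H_{n,m}$ and an element $y$, with
\begin{gather*}
Ay=\xi^{-1}yA,\qquad y^n=0,\qquad Xy-\omega^{-1}yX=1-U^2,\\
\Delta(y)=(1\ot1+F)(y\ot1+U\ot y)(1\ot1-F).
\end{gather*}
\end{enumerate}
There are no repetitions, apart from reordering $S$.
\end{coro}

\begin{proof}
In Table \ref{t2}, the order of $\omega$ is $5$ or is divisible by $2$ or $3$. In Table \ref{t3} it is even. So in Theorem \ref{thm:nichols} the module $Z_0$ is zero or comes from lines 1--5 of Table \ref{t1}. There is no exceptional pair, since $3\nmid n$.

Suppose that $Z_0=\M_{u,a}$ with $u=\omega^{-e}$. Modulo $n$, the five congruences give
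\[
(2a+1)^2\equiv-3,\quad(2a+2)^2\equiv-4,\quad(2a+1)^2\equiv-1,\quad(2a+3)^2\equiv-3,\quad3(2a+1)^2\equiv-1.
\]
So $2a+e$ is a unit modulo $n$. Condition (ii) requires $n\mid c_s(2a+e)$ and $n\nmid c_s^2$, and hence $S=\emptyset$.

The diagram is then of Cartan type $A_2$, $B_2$ or $G_2$, with a parameter $q$ of order $n$. The set $\Gc$ consists of powers of Cartan root vectors and quantum Serre relations. On the degree of a Serre relation, $Q$ takes the value $q^3$, $q^5$ or $q^7$, respectively. This is not $1$, so $\chi_r\neq\eps$. Together with Lemma \ref{lem:param}, this gives $\Rc_\D=0$, and we obtain $(a)$.

Suppose that $Z_0=0$. Then the diagram has no edges, and $\Gc$ consists of powers and braided commutators of the generators. By \eqref{eq:def}, the only deformable relations are the commutators of $X$ and $y_s$ with $c_s\equiv-1$ modulo $N$. If there is no such $s$, we obtain $(b)$.

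If there is such an $s$, then conditions (ii) and (iii) force $S=\{s\}$, and $y_s$ has type $(U,\chi^{-1})$. The three relations are primitive in $T(W_\D)$, so $\tilde r=r$. The group $\mathbf G_\D=\ku^\times$ rescales $y_s$ and has two orbits on $\Rc_\D=\ku$. The zero orbit gives an algebra in $(b)$, and the other one gives $(c)$. The last assertion follows from Theorem \ref{thm:hopf}$(c)$.
\end{proof}

\end{document}
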